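\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gal}{{\rm Gal}}

\title[The Frobenius at $2$ and Haagerup's graphs]{The Frobenius automorphism at $2$ and Haagerup's candidates for principal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asaeda showed by computer that the graphs in Haagerup's sequence of candidates, indexed by $n=4k+3$, are not principal graphs of subfactors for $7<n\leq 55$. Asaeda and Yasuda extended this to all $n>7$. We give a short proof for all $n>7$ which can be checked by hand and uses only the prime $2$. If the squared norm of the graph were a cyclotomic integer, one Frobenius congruence would force its degree to be at most $5$, whereas the degree is at least $6$.
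\end{abstract}
\maketitle

\section{Introduction}

The index of a subfactor was introduced by V.~F.~R.~Jones in \cite{J}. For a subfactor of finite depth it is the square of the Perron-Frobenius eigenvalue (PFEV) of the principal graph, so subfactors of small index can be sought among graphs of small norm. U.~Haagerup \cite{H} carried out this search just above index $4$. His list of candidates contains a sequence of pairs $(\Gamma_k,\Gamma_k')$, $k\geq0$, where $\Gamma_k$ is the tree consisting of a central vertex and three legs with
$$3,\quad 3,\quad n=4k+3$$
edges. The companion $\Gamma_k'$ has the same PFEV (see Remark \ref{companion}). We write $d_k$ for the square of this PFEV. The pair with $k=0$ was realized by M.~Asaeda and Haagerup \cite{AH}, and the pair with $k=1$ by S.~Bigelow, S.~Morrison, E.~Peters and N.~Snyder \cite{BMPS}.

By a theorem of P.~Etingof, D.~Nikshych and V.~Ostrik \cite{ENO}, the index of a finite depth subfactor is a cyclotomic integer. Asaeda \cite{A} used this to exclude $\Gamma_k$ for $1<k\leq13$, by machine computation of Galois groups and discriminants, and conjectured the same for all $k>1$. The conjecture was proved by Asaeda and S.~Yasuda \cite{AY}, in the work closest to ours. They find the minimal polynomial of $d_k$ by analyzing the rational solutions of a trigonometric equation. They then factor it modulo a prime dividing $2k+3$, with separate arguments when $2k+3$ is a prime, a power of $3$, or neither. Later F.~Calegari, Morrison and Snyder \cite{CMS} treated arbitrary graphs with one growing leg, up to a finite range which is left to a computer (see \cite{PT}). Calegari and Z.~Guo \cite{CG} determined all three-legged trees with cyclotomic squared norm. These general results rest on classifications of small cyclotomic integers.

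In this paper we prove that $d_k$ is not a cyclotomic integer for any $k>1$, so that $\Gamma_k$ is not a principal graph (Theorem \ref{main}). We use none of the results of \cite{A,AY,CMS,CG}. Put $e=d_k-2$. In \S3 we write $e=\theta+\theta^{-1}$, where $\theta$ is a root of a polynomial whose coefficients are all odd. This shows in a few lines that $2$ is unramified in $\Q(e)$ and that $e$ has degree at least $6$. In \S4 we suppose that $\Q(e)$ is abelian over $\Q$, with Frobenius automorphism $\sigma$ at $2$. Then
$$w=\frac{(e^2-2)^2-\sigma(e)^2}{4}$$
is an algebraic integer greater than $1$, and all but at most two of its images under the Galois group lie in $[-1,1]$. Taking the norm of $w^2(w^2-1)$ bounds the degree by $5$.

Several ingredients have earlier sources. The polynomial in \S3, the location of its roots and the degree of $d_k$ were found in \cite{AY}; we give shorter proofs of what we need. Locating such roots by interlacing is as in \cite{MS}. Comparing a polynomial with odd coefficients to $t^\ell-1$ is an idea from \cite{BC,BDM}. Playing a Frobenius congruence against a norm estimate goes back to E.~Dobrowolski \cite{D} and, for abelian fields, to F.~Amoroso and R.~Dvornicich \cite{AD}. Congruences modulo $4$ similar to ours are used by A.~Cangini \cite{C} to bound canonical heights for quadratic polynomials. Taking norms of auxiliary polynomials is a standard device, used also in \cite{CMS,CG}. Our contribution is to bring these ideas to bear on $\Gamma_k$, where they exclude every $k>1$ at once.

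\section{Preliminaries}

We quote three known results. The first is the only input from subfactor theory, and is also the starting point of all the earlier proofs. The other two are textbook facts.

\begin{theorem}[{\cite[Theorem 8.51 and its corollaries]{ENO}}]
\label{eno}
The index of a finite depth subfactor, which is the square of the PFEV of its principal graph and of its dual principal graph, is an algebraic integer in a cyclotomic field.
\end{theorem}

\begin{theorem}[Interlacing, \cite{BH}]
\label{interlace}
The second largest eigenvalue of a finite graph is at most the largest eigenvalue of the graph obtained by deleting any one vertex.
\end{theorem}

\begin{theorem}[{\cite[Chapter I, \S\S8--9]{N}}]
\label{frob}
\
\begin{enumerate}
\item Let $\theta$ be a root of a monic polynomial in $\Z[t]$ which has no repeated root modulo $2$. Then $2$ is unramified in $\Q(\theta)$, and hence in its subfields.
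\item Let $K$ be a finite abelian extension of $\Q$ in which $2$ is unramified, and let $O_K$ be its ring of integers. Then there is $\sigma\in\Gal(K/\Q)$, the Frobenius automorphism at $2$, such that $\sigma(x)\equiv x^2 \bmod 2O_K$ for all $x\in O_K$.
\end{enumerate}
\end{theorem}

Subfields of cyclotomic fields are abelian over $\Q$. By Theorem \ref{eno}, it is therefore enough to show that $\Q(d_k)$ is not an abelian extension of $\Q$ when $k>1$.

\section{Conjugates and degree of the square of the Perron-Frobenius eigenvalue}

Fix $k\geq0$, and put $e=d_k-2$ and $\ell=n+2=4k+5$. Consider the monic polynomial of degree $4k+4$
\begin{equation}\label{P}
P(t)=2\sum_{j=0}^{k+1}t^{4j}-\frac{t^\ell-1}{t-1}.
\end{equation}
We have $P(0)=1$, $P(1)=-(2k+1)$ and $P(-1)=P(\pm i)=2k+3$. Thus a root $\xi$ of $P$ satisfies $\xi\neq0$ and $\xi^4\neq1$. Summing the geometric series gives
\begin{equation}\label{F}
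(t^4-1)P(t)=t^\ell(t^3-t^2-t-1)+t^3+t^2+t-1.
\end{equation}

\begin{proposition}
\label{roots}
For every root $\xi$ of $P$, the number $\xi+\xi^{-1}$ equals $e$ or lies in $[-2,2]$. Moreover $e=\theta+\theta^{-1}$ for some root $\theta$ of $P$, and
$$5<e^2<5.681.$$
In particular $e$ is an algebraic integer whose other conjugates lie in $[-2,2]$.
\end{proposition}

\begin{proof}
Let $s$ be either square root of $\xi$ and put $[j]=s^j-s^{-j}$, so that $[0]=0$ and $(s+s^{-1})[j]=[j-1]+[j+1]$. Number the vertices of each leg of $\Gamma_k$ by $1,2,\dots$, starting from the free end. Give the $j$-th vertex the weight $[n+1][j]$ on a short leg and $[4][j]$ on the long leg. Both rules give the center the weight $[4][n+1]$. The resulting vector is nonzero because $\xi^4\neq1$, and it satisfies the eigenvalue equation for $s+s^{-1}$ away from the center. At the center the equation reads $[4][n+2]=2[3][n+1]$. This holds too, since by \eqref{F}
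\begin{align*}
s^{n+6}\bigl([4][n+2]-2[3][n+1]\bigr)
&=(\xi^4-1)(\xi^\ell-1)-2(\xi^3-1)(\xi^\ell-\xi)\\
&=(\xi-1)(\xi^4-1)P(\xi)=0.
\end{align*}
Hence $\xi+\xi^{-1}+2=(s+s^{-1})^2$ is the square of a nonnegative eigenvalue of $\Gamma_k$. Deleting the center leaves three paths, whose eigenvalues are at most $2$. By Theorem \ref{interlace}, no eigenvalue of $\Gamma_k$ other than the PFEV exceeds $2$. This proves the first assertion.

At $t=\varphi=(1+\sqrt5)/2$, the right side of \eqref{F} equals $4\varphi+1-\varphi^\ell$, which is negative because $\varphi^\ell\geq\varphi^5=5\varphi+3$. At $t=1.84$ it is positive, because $1.84^3>1.84^2+1.84+1$. So $P$ has a root $\theta$ with $\varphi<\theta<1.84$. Then $\theta+\theta^{-1}>\sqrt5>2$, whence $\theta+\theta^{-1}=e$ and
$$5<e^2<1.84^2+2+1.84^{-2}<5.681.$$
Finally, $\theta$ is a unit since $P(0)=1$, and each conjugate of $e$ has the form $\xi+\xi^{-1}$ for a root $\xi$ of $P$.
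\end{proof}

\begin{proposition}
\label{degree}
The prime $2$ is unramified in $\Q(e)$. If $k>1$, then $[\Q(e):\Q]\geq6$.
\end{proposition}

\begin{proof}
Modulo $2$ the polynomial $P$ divides $t^\ell-1$, and $\ell$ is odd. So $P$ has no repeated root modulo $2$, and Theorem \ref{frob}(1) gives the first assertion. It also follows that $P$ has $4k+4$ distinct complex roots.

Let $\xi$ be a root of $P$ for which $\xi+\xi^{-1}$ is not a conjugate of $e$. By Proposition \ref{roots}, all conjugates of $\xi$ lie on the unit circle. By \eqref{P},
$$\eta=\frac{\xi^\ell-1}{2}=(\xi-1)\sum_{j=0}^{k+1}\xi^{4j}$$
is an algebraic integer, and all its conjugates have absolute value at most $1$. Its norm is an integer, so $\eta=0$ or $|\eta|=1$; that is, $\xi^\ell=\pm1$. If $\xi^\ell=-1$, then \eqref{F} gives $2\xi(\xi+1)=0$, which is impossible. Thus $\xi^\ell=1$, and \eqref{F} gives $2(\xi^3-1)=0$. Hence $\xi$ is a primitive cube root of unity and $3$ divides $\ell$.

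The map $\xi\mapsto\xi+\xi^{-1}$ is at most two-to-one. Therefore $e$ has at least $2k+1$ conjugates, and at least $2k+2$ if $3\nmid\ell$. This gives at least $7$ conjugates for $k\geq3$, and at least $6$ for $k=2$, where $\ell=13$.
\end{proof}

\section{The Frobenius automorphism and non-cyclotomicity of $d_k$}

\begin{proposition}
\label{bound}
Let $e$ be a real algebraic integer with $5<e^2<5.681$, whose other conjugates lie in $[-2,2]$. If $K=\Q(e)$ is an abelian extension of $\Q$ in which $2$ is unramified, then $[K:\Q]\leq5$.
\end{proposition}

\begin{proof}
Let $m=[K:\Q]$, and let $\sigma$ be the Frobenius automorphism at $2$. By Theorem \ref{frob}(2) we have $\sigma(e)\equiv e^2-2 \bmod 2O_K$, so
$$w=\frac{e^2-2-\sigma(e)}{2}\cdot\frac{e^2-2+\sigma(e)}{2}$$
lies in $O_K$. Put $W=w^2(w^2-1)$. For $g\in\Gal(K/\Q)$ we have
$$4\,g(w)=\bigl(g(e)^2-2\bigr)^2-\bigl(g\sigma(e)\bigr)^2 .$$
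The first square lies in $[0,4]$ unless $g=1$. The second lies in $[0,4]$ unless $g=\sigma^{-1}$, when it equals $e^2$. This gives the following bounds.
\begin{itemize}
\item For $g=1$ we have $4w\geq(e^2-2)^2-e^2=(e^2-1)(e^2-4)>4$ and $4w<3.681^2$. So $1<w^2<11.5$, and $0<W<121$.
\item For $g=\sigma^{-1}\neq1$ we have $4|g(w)|<5.681$. So $g(w)^2<2.02$, and $|g(W)|<2.1$.
\item For every other $g$ we have $g(w)^2\leq1$, and so $|g(W)|\leq1/4$.
\end{itemize}
Since $W$ is a nonzero algebraic integer, its norm has absolute value at least $1$. Therefore
$$1\leq\prod_g|g(W)|<121\cdot2.1\cdot4^{-(m-2)}<4^{\,6-m}.$$
(If $\sigma=1$, the factor $2.1$ may be replaced by $1/4$.) Hence $m<6$.
\end{proof}

We can now conclude.

\begin{theorem}
\label{main}
For every $k>1$, the number $d_k$ is not a cyclotomic integer, and $\Gamma_k$ is neither the principal graph nor the dual principal graph of a subfactor.
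\end{theorem}

\begin{proof}
Suppose that $d_k$ lies in a cyclotomic field. Then $\Q(d_k)$ is abelian over $\Q$, and $e=d_k-2$ satisfies the hypotheses of Proposition \ref{bound} by Propositions \ref{roots} and \ref{degree}. So its degree is at most $5$, contradicting Proposition \ref{degree}. The statement on subfactors follows from Theorem \ref{eno}.
\end{proof}

\begin{remark}
\label{companion}
{\rm The theorem also excludes $\Gamma_k'$. This graph is obtained from $\Gamma_k$ by replacing the two short legs with two new neighbors of the center, one a leaf and the other carrying two leaves. Put $\beta=\sqrt{d_k}$, and normalize the Perron-Frobenius eigenvector of $\Gamma_k$ to be $1$ at the center. The neighbors of the center on the short legs have total weight
$$\frac{2(\beta^2-1)}{\beta(\beta^2-2)}=\frac1\beta+\frac{\beta}{\beta^2-2}.$$
Give the two new neighbors the two weights on the right, in the order listed, and give the two further leaves the weight $1/(\beta^2-2)$. This produces a positive eigenvector of $\Gamma_k'$ with eigenvalue $\beta$, so the PFEV of $\Gamma_k'$ is $\beta$.}
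\end{remark}

\begin{remark}
{\rm The numbers $d_0$ and $d_1$ have degrees $2$ and $3$, so Proposition \ref{bound} is consistent with the existence of the subfactors of \cite{AH} and \cite{BMPS}. For $k>1$, the papers \cite{A,AY} give further information on the field itself: its Galois closure has symmetric Galois group for $k\leq13$, and it is never Galois over $\Q$. These facts are not needed for Theorem \ref{main}, and we do not reprove them.}
\end{remark}

\end{document}
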